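\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amscd}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
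\newcommand{\TC}{\mathrm{TC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title{Higher cyclotomic spectra and the Bruhat--Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higher topological cyclic homology is a limit of genuine fixed points for a torus of rank $n$, taken over the restriction and Frobenius operators of all isogenies. We give a Borel equivariant description of the structure behind it, in every rank and with or without a real structure. A genuine cyclotomic spectrum of rank $n$ whose underlying spectrum is bounded below is the same thing as a lax equivariant diagram of Borel spectra on the extended Bruhat--Tits buildings of $\GL_n$. For $n=1$ these buildings are lines, and we recover the theorem of Nikolaus--Scholze and its real refinement by Quigley--Shah. We deduce a tower of length $n$ for higher (real) topological cyclic homology, show that the data of every rank are needed, and identify the layers for the sphere spectrum. The main input is a Tate orbit lemma for all finite abelian and generalized dihedral groups.
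\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

B\"okstedt, Hsiang and Madsen \cite{BHM93} built topological cyclic homology from the genuine fixed points of $\mathrm{THH}$ and the restriction and Frobenius operators between them. Nikolaus and Scholze \cite{NS18} found that, for bounded below objects, all of this structure amounts to a Borel action of the circle and one map $X\to X^{tC_p}$ for each prime $p$. Then $\TC$ is the fiber of a single map, and this has become the standard way to compute it. Quigley and Shah \cite{QS21} proved the corresponding theorem for $\mathrm{O}(2)$. There the reflection must stay genuine, since it carries the hermitian information, and the crux is a dihedral form of the Tate orbit lemma.

Both theorems concern a torus of rank one. The $n$-fold iterated topological Hochschild homology of a commutative ring spectrum $R$ is $R\otimes \TT^n$, and every isogeny of $\TT^n$ gives a restriction operator and a Frobenius operator on its genuine fixed points. Brun, Carlsson and Dundas \cite{BCD10} call the limit over a monoid of isogenies \emph{covering homology}. Carlsson, Douglas and Dundas \cite{CDD11} study the monoid of all isogenies. They propose the resulting \emph{higher topological cyclic homology} as a more symmetric and more computable relative of iterated algebraic K-theory.

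We know of no analogue of the Nikolaus--Scholze theorem for $n\geq 2$ in the literature, and its shape is not evident. The isogenies no longer commute, and the finite $p$-subgroups no longer form a chain. The reconstruction theorem of Ayala, Mazel-Gee and Rozenblyum \cite{AMGR17,AMGR24} does apply, and these authors suggest that their methods may bear on higher-dimensional versions of $\TC$. However, that theorem uses a gluing map for every finite subgroup, together with coherences of every order. The point of the Nikolaus--Scholze theorem is that nearly all of these data are redundant.

We determine the data that remain in every rank. They are indexed by the simplices of the extended Bruhat--Tits buildings of $\GL_n$. The building of $\GL_1(\QQ_p)$ is a line on which $p$ acts by translation, and the lax equalizer of Nikolaus and Scholze comes from the quotient circle.

\subsection{Main results}

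\subsubsection{Genuine and Borel cyclotomic spectra of rank $n$}

Fix $n\geq 1$ and a group $\Gamma\in\{1,C_2\}$. The choice $\Gamma=C_2$ gives the real theory. We treat two settings at once.
\begin{enumerate}
\item \emph{Integral.} Let $\cL$ be the poset of lattices $x\subset \QQ^n$, put $T_x=\RR^n/x$, and fix any subgroup $\Pi\subset \GL_n(\QQ)$.
\item \emph{$p$-typical.} Let $\cL$ be the poset of $\ZZ_p$-lattices $x\subset\QQ_p^n$, put $T_x=\QQ_p^n/x$, and fix any subgroup $\Pi\subset\GL_n(\QQ_p)$.
\end{enumerate}
We regard $\Pi$ as discrete. Put $G_x=T_x\rtimes\Gamma$, where $C_2$ acts by inversion. An inclusion $x\leq y$ induces a surjection $G_x\to G_y$ with finite kernel $y/x$.

\begin{dfn}[Definition \ref{dfn:gen}]
A \emph{genuine cyclotomic spectrum} is a $\Pi$-equivariant family of genuine $G_x$-spectra $X^x$, complete for the finite subgroups, with coherent equivalences $\Phi^{y/x}X^x\simeq X^y$ for $x\leq y$. These form an $\infty$-category $\CycSp^{\gen}_\Pi$.
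\end{dfn}

If $\Pi$ is the whole general linear group, this is one genuine spectrum that is fixed by the monoid of all isogenies. For $n=1$ and $\Pi=\QQ_{>0}$ or $p^{\ZZ}$, it is the notion used in \cite{NS18,QS21}.

Write $\cS_x$ for the $\infty$-category of spectra with a Borel action of $T_x$. If $\Gamma=C_2$, take instead genuine $C_2$-spectra with a twisted Borel action of $T_x$. For $x<y$, the proper Tate construction for $y/x$ is a functor $L_y\colon\cS_x\to\cS_y$. When $y/x$ has prime order, it is the usual Tate construction or its parametrized version.

\begin{dfn}\label{dfn:building}
A pair $x<y$ is \emph{elementary of rank $r$} if $y/x\cong(\ZZ/p)^r$ for some prime $p$. The \emph{building} $\cB$ is the simplicial complex with vertex set $\cL$ whose simplices of positive dimension are the chains $x_0<\dots<x_k$ with $x_0<x_k$ elementary.
\end{dfn}

The complex $\cB$ has dimension $n$. In the $p$-typical setting it triangulates the extended Bruhat--Tits building of $\GL_n(\QQ_p)$. In the integral setting it is a union of such buildings, over all primes, meeting only in vertices.

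\begin{dfn}[Definition \ref{dfn:borel}]
A \emph{Borel cyclotomic spectrum} is a $\Pi$-equivariant family of objects $X_x\in\cS_x$, together with a $\Pi$-equivariant diagram
\[
\{x_0<\dots<x_k\}\longmapsto L_{x_k}\cdots L_{x_1}X_{x_0}
\]
on the face poset of $\cB$, in which adjoining a last vertex induces the canonical map. These form an $\infty$-category $\CycSp_\Pi$.
\end{dfn}

\begin{exm}
For $n=1$ and $\Pi=\QQ_{>0}$, the building is a graph with one orbit of vertices and one orbit of edges for each prime, and all orbits are free. So $\CycSp_\Pi$ is the lax equalizer of \cite{NS18} if $\Gamma=1$, and that of \cite{QS21} if $\Gamma=C_2$.
\end{exm}

\begin{exm}
Let $n=2$, $\Gamma=1$ and $\Pi=\GL_2(\QQ)$. A Borel cyclotomic spectrum is a spectrum $X$ with an action of $\TT^2\rtimes\GL_2(\ZZ)$, equipped for each prime $p$ with two maps $\varphi_{p,1}$, $\varphi_{p,2}$ and a homotopy in the square
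\[
\begin{CD}
X @>{\varphi_{p,1}}>> X^{tC_p}\\
@V{\varphi_{p,2}}VV @VV{(\varphi_{p,1})^{tC_p}}V\\
X^{\tau(C_p\times C_p)} @>{\mathrm{can}}>> (X^{tC_p})^{tC_p}.
\end{CD}
\]
All three are equivariant for the residual torus. In addition, $\varphi_{p,2}$ is equivariant for $\GL_2(\ZZ)$, while $\varphi_{p,1}$ and the homotopy are equivariant for $\Gamma_0(p)$. There are no further data.
\end{exm}

\subsubsection{The comparison}

Call an object of either theory \emph{underlying bounded below} if the underlying nonequivariant spectrum at each vertex is bounded below. The bound may depend on the vertex, and nothing is assumed about the $C_2$-fixed points.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmx:equiv}
For all $n$, $\Gamma$ and $\Pi$, in both settings, the forgetful functor
\[
\CycSp_\Pi^{\gen}\longrightarrow\CycSp_\Pi
\]
induces an equivalence on underlying bounded below objects.
\end{thmx}

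The proof rests on one vanishing statement. For $x<y$ and $X\in\cS_x$, put
\[
\kappa_{x,y}X=\fib\Bigl(L_yX\longrightarrow \lim_{x<z_1<\dots<z_k<y}L_yL_{z_k}\cdots L_{z_1}X\Bigr)\in\cS_y,
\]
where the limit runs over the nonempty chains strictly between $x$ and $y$. This is the part of the proper Tate construction that iterated Tate constructions do not see. If $y/x=C_p$, it is $X^{tC_p}$. If $y/x=C_{p^2}$, it is $(X_{hC_p})^{tC_p}$, or the parametrized analogue \cite[\S 3.2]{QS21}.

\begin{thmx}[Theorem \ref{thm:orbit} and Proposition \ref{prp:nonzero}]\label{thmx:orbit}
The functor $\kappa_{x,y}$ vanishes on all objects with bounded below underlying spectrum if and only if $x<y$ is not elementary.
\end{thmx}

\begin{rem}
Theorem \ref{thmx:orbit} contains the Tate orbit lemma of \cite{NS18} and the dihedral Tate orbit lemma of \cite{QS21}. Our proof is uniform in the prime and uses no explicit resolution. It comes down to the vanishing of one Euler class.
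\end{rem}

\subsubsection{A formula for higher topological cyclic homology}

We define $\TC\colon\CycSp_\Pi^{\gen}\to\Sp^\Gamma$ as the right adjoint to the functor of trivial cyclotomic structures. In the $p$-typical setting with $\Gamma=1$, it is the limit over restriction and Frobenius operators used in \cite{BCD10,CDD11}; see Remark \ref{rem:covering}. Write $\Pi_x$ and $\Pi_{x,y}$ for stabilizers, and $(-)^{h_\Gamma T}$ for the $\Gamma$-parametrized homotopy fixed points.

\begin{thmx}[Theorem \ref{thm:tower}]\label{thmx:tower}
For $X$ underlying bounded below, there is a natural tower of $\Gamma$-spectra
\[
\TC(X)\simeq\TC^{[n]}(X)\to\dots\to\TC^{[1]}(X)\to\TC^{[0]}(X)=\prod_{[x]}\bigl(X_x^{h_\Gamma T_x}\bigr)^{h\Pi_x}
\]
with layers
\[
\fib\bigl(\TC^{[r]}(X)\to\TC^{[r-1]}(X)\bigr)\simeq\prod_{[x<y]}\Sigma^{-1}\bigl((\kappa_{x,y}X_x)^{h_\Gamma T_y}\bigr)^{h\Pi_{x,y}}.
\]
The products run over the $\Pi$-orbits of lattices and of elementary pairs of rank $r$, respectively.
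\end{thmx}

For $\Pi=\GL_n(\QQ)$, the $r$th layer has one factor for each prime $p$. Its group $\Pi_{x,y}$ is the stabilizer in $\GL_n(\ZZ)$ of an $r$-dimensional subspace of $\FF_p^n$. For $n=1$ and $\Pi=\QQ_{>0}$, the tower is the fiber sequence of \cite{NS18,QS21}.

One might hope that the maps to $C_p$-Tate constructions suffice in every rank. They do not.

\begin{thmx}[Propositions \ref{prp:minimal} and \ref{prp:sphere}]\label{thmx:sharp}
Let $1\leq r\leq n$, and let $\cB_r\subset\cB$ be the subcomplex of chains whose endpoints have rank at most $r$.
\begin{enumerate}
\item Restricting Borel cyclotomic data from $\cB_r$ to $\cB_{r-1}$ is not fully faithful on underlying bounded below objects.
\item For $\Gamma=1$, the $r$th layer of $\TC(\sph)$ is
\[
\prod_{[x<y]}F\bigl(\St_{x,y}\wedge (BT_y)_+,\ \sph^\wedge_p\bigr)^{h\Pi_{x,y}}.
\]
Here $y/x\cong(\ZZ/p)^r$, and $\St_{x,y}$ is the double suspension of the Tits building of $y/x$. It is a wedge of $r$-spheres whose homology is the Steinberg representation.
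\end{enumerate}
\end{thmx}

\begin{rem}[Earlier work]
Reconstruction from strata is due to Glasman \cite{Gla15} and Ayala--Mazel-Gee--Rozenblyum \cite{AMGR24}. We use it in the form given by Shah \cite{Sha21}, and include a proof because we need it equivariantly. Proposition \ref{prp:extend} extends to general posets Shah's comparison of $1$-generated and extendable objects over a chain.

For $\Gamma=1$ and a $p$-group $y/x$, Theorem \ref{thmx:orbit} is a form of the vanishing of the ``free part'' in Carlsson's proof of the Segal conjecture \cite{Car84,CMP87}. The use of Euler classes comes from there, and the Steinberg representation appears in the same circle of ideas \cite{AGM85}. What we add to that argument is its interpretation as the higher Tate orbit lemma, an integral version with no finiteness hypothesis, and the treatment of reflections. Coherent systems of proper Tate constructions were used by Yuan \cite{Yua23}. A reduction to elementary abelian subquotients also occurs in the work of Balmer and Gallauer on the spectrum of permutation modules \cite{BG25}.
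\end{rem}

\begin{rem}[Scope]
Our theorems concern the $\infty$-category $\CycSp_\Pi^{\gen}$. The motivating example $R\otimes\TT^n$ is constructed at the point-set level in \cite{BCD10,BDS16}. We do not use that construction in any proof, and we do not compare point-set categories with ours. We also do not compute the higher topological cyclic homology of $\FF_p$ or construct a trace map.
\end{rem}

\subsection{Conventions, notation, and prerequisites}

\begin{enumerate}
\item We work with $\infty$-categories throughout. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $F(-,-)$ for function spectra.
\item For a family $\cF$ of subgroups, $\widetilde E\cF$ is the cofiber of $E\cF_+\to S^0$.
\item A \emph{sieve} in a poset is a downward closed subset. We use two facts without comment. A diagram that vanishes outside a sieve has the same limit as its restriction to the sieve. If a poset is the union of two sieves, then limits over it decompose as pullbacks and colimits as pushouts.
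\end{enumerate}

\section{Two theories of higher cyclotomic spectra}

\subsection{Genuine cyclotomic spectra}

\begin{setup}
We keep the notation $n,\Gamma,\cL,\Pi,T_x,G_x$ of the introduction. Intervals in $\cL$ are finite, and every finite subset of $\cL$ lies in an interval. The finite subgroups of $T_x$ are the groups $y/x$ with $y\geq x$. A finite subgroup $H\subset G_x$ has \emph{level} $y$ if $H\cap T_x=y/x$.

In the integral setting, $\Sp^{G_x}$ is the $\infty$-category of genuine spectra for the compact Lie group $G_x$. In the $p$-typical setting, it is the limit of $\Sp^H$ over the finite subgroups $H\subset G_x$, along restriction.
\end{setup}

\begin{rec}\label{rec}
The following facts are standard for compact Lie groups. In the $p$-typical setting they follow by passing to the limit. Let $G=G_x$.
\begin{enumerate}
\item Restriction to a finite subgroup preserves limits, colimits, smash products and function spectra.
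\item Let $\cF$ be a family of finite subgroups. Then $E\cF_+\wedge W\simeq0$ if and only if $\Phi^HW\simeq 0$ for all $H\in\cF$. The localization that kills these $W$ is the $\cF$-completion $F(E\cF_+,-)$.
\item For a finite subgroup $A\subset T_x$, the functor $\Phi^A\colon\Sp^G\to\Sp^{G/A}$ has a fully faithful right adjoint. Objects in the image of this adjoint have $\Phi^H\simeq0$ for $H\not\supset A$. For $H\supset A$ we have $\Phi^{H/A}\Phi^A\simeq\Phi^H$.
\end{enumerate}
Geometric fixed points are coherently functorial in the surjections $G_x\to G_y$ and the isomorphisms $G_x\to G_{gx}$, and they carry inflations from $\Gamma$ to inflations from $\Gamma$. This holds for equivariant spaces, and it is inherited on inverting representation spheres. See \cite[App.~C]{GM23} for compact Lie groups and \cite[\S 9]{BH21} for finite groups.
\end{rec}

\begin{cnstr}
Let $\Sp^{G_x}_{\fin}$ be the completion of $\Sp^{G_x}$ at the family of all finite subgroups. Define
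\[
\cS=\lim_{x\in\cL}\Sp^{G_x}_{\fin},
\]
where the limit is taken along geometric fixed points. This is a stable presentable $\infty$-category with an action of $\Pi$. We write $X^x$ for the components of $X\in\cS$.

For an interval $I=[x,y]$, let $\cS_I$ be the completion of $\Sp^{G_x}$ at the family of finite subgroups whose level lies in $I$. In particular, $\cS_x=\cS_{[x,x]}$ is the completion at the subgroups that meet $T_x$ trivially. For $\Gamma=1$ this is $\Fun(BT_x,\Sp)$. For $\Gamma=C_2$ it is our definition of $C_2$-spectra with twisted $T_x$-action, and it agrees with that of \cite{QS21} when $n=1$. The right adjoint to inflation $\Sp^\Gamma\to\cS_x$ is denoted $(-)^{h_\Gamma T_x}$.
\end{cnstr}

\begin{lem}\label{lem:strata}
\begin{enumerate}
\item We have $\cS\simeq\lim_I\cS_I$, and each projection $\cS\to\cS_I$ has a fully faithful right adjoint. We may therefore view $\cS_I$ as a full subcategory of $\cS$, with localization functor $L_I$.
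\item We have $L_IX\simeq0$ if and only if $L_zX\simeq0$ for all $z\in I$.
\item The functor $L_y$ vanishes on $\cS_x$ unless $x\leq y$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x$, and let $\cF_y$ be the family defining $\cS_{[x,y]}$. The family of finite subgroups is the directed union of the $\cF_y$, so its universal space is $\colim_yE\cF_y$. It follows that $(X_y)_y\mapsto\lim_yX_y$ is inverse to the functor $\Sp^{G_x}_{\fin}\to\lim_y\cS_{[x,y]}$. Taking the limit over $x$ gives $\cS\simeq\lim_I\cS_I$.

For $I\subset I'$, the transition functor $\cS_{I'}\to\cS_I$ has a fully faithful right adjoint by Recollection \ref{rec}(2) and (3). The images of an object of $\cS_I$ under these adjoints form a compatible family, and this defines the right adjoint in (1).

For $w\leq z$, Recollection \ref{rec} shows that $L_zX\simeq0$ if and only if $\Phi^HX^w\simeq0$ for all $H\subset G_w$ of level $z$. This gives (2). For (3), choose an interval $[w,w']$ containing $x$ and $y$. Viewed in $\cS_{[w,w']}\subset\Sp^{G_w}$, an object of $\cS_x$ lies in the image of the right adjoint of $\Phi^{x/w}$. So its geometric fixed points vanish at subgroups of level $y$ unless $x\leq y$.
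\end{proof}

We write $X_x=L_xX$. A map is an \emph{$x$-equivalence} if $L_x$ inverts it. For a finite subset $P\subset\cL$, a \emph{$P$-equivalence} is a map that is an $x$-equivalence for all $x\in P$. Let $\cS_P$ be the full subcategory of objects that are local for the $P$-equivalences. By Lemma \ref{lem:strata}(2), this agrees with the earlier notation when $P$ is an interval.

For $X\in\cS_x$ and $y>x$, the object $L_yX$ is obtained from the Borel complete spectrum $X$ by applying $\Phi^{y/x}$ and retaining the residual Borel action. Thus it is the proper Tate construction. For $n=1$, $\Gamma=C_2$ and $y/x=\mu_p$, it is the functor $t_{C_2}\mu_p$ of \cite{QS21}.

\begin{dfn}\label{dfn:gen}
The $\infty$-category of \emph{genuine cyclotomic spectra} is $\CycSp^{\gen}_\Pi=\cS^{h\Pi}$. Inflation defines a colimit-preserving functor $\triv\colon\Sp^\Gamma\to\CycSp_\Pi^{\gen}$, and $\TC$ is its right adjoint.
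\end{dfn}

\begin{rem}\label{rem:covering}
The $\infty$-category $\cS^{h\Pi}$ is the limit of $\Sp^{G_x}_{\fin}$ over the action category of $\Pi$ on $\cL$. For the full general linear group, this category is equivalent to the monoid of isogenies.

In the $p$-typical setting with $\Gamma=1$, we also have $\cS\simeq\lim_{x\leq y}\Sp^{y/x}$. Mapping out of the unit gives
\[
\TC(X)\simeq\Bigl(\lim_{x\leq y}\,(X^x)^{y/x}\Bigr)^{h\Pi}.
\]
Changing $y$ gives the Frobenius operators, and changing $x$ gives the restriction operators. For $\Pi=\GL_n(\QQ_p)$, this is the limit over the twisted arrow category of the monoid of isogenies, as in \cite[\S 2.3]{CDD11}.
\end{rem}

\begin{exm}
In the integral setting, let $Y$ be a $\Gamma$-space. The $y/x$-fixed points of the $G_x$-space $\Map(T_x,Y)$ are $\Map(T_y,Y)$. So the suspension spectra of these mapping spaces form a genuine cyclotomic spectrum, and it is underlying bounded below.
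\end{exm}

\subsection{Reconstruction from Borel strata}

For $P\subset\cL$, let $\Ch(P)$ be the poset of nonempty finite chains in $P$, ordered by inclusion. A \emph{subcomplex} is a sieve $K\subset\Ch(\cL)$. We put $K^+=K\cup\{\varnothing\}$.

\begin{dfn}\label{dfn:D}
Let $\sigma$ be a chain with largest element $y$. Consider the following conditions on a diagram $F$ in $\cS$.
\begin{enumerate}
\item[(a)] $F(\sigma)$ lies in $\cS_y$.
\item[(b)] $F(\sigma\setminus\{y\})\to F(\sigma)$ is a $y$-equivalence.
\end{enumerate}
Let $\cD^+(K)\subset\Fun(K^+,\cS)$ be the full subcategory on the diagrams that satisfy both conditions at every $\sigma\in K$. Define $\cD(K)\subset\Fun(K,\cS)$ in the same way, omitting (b) at the vertices.
\end{dfn}

An object of $\cD(K)$ has $F(x_0<\dots<x_k)\simeq L_{x_k}\cdots L_{x_1}F(x_0)$. A map $F(\tau)\to F(\sigma)$ is the same as a map $L_yF(\tau)\to F(\sigma)$ in $\cS_y$, where $y=\max\sigma$. So $\cD(K)$ involves only the Borel categories and the Tate constructions along the simplices of $K$.

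\begin{lem}\label{lem:cosieve}
Let $Q$ be a poset, let $N\subset Q$ be upward closed, and let $y\in\cL$. Consider the diagrams $Q\to\cS$ that carry $N$ into $\cS_y$. Restriction from these to $\Fun(Q\setminus N,\cS)$ has a fully faithful left adjoint. Its image consists of the diagrams $F$ such that
\[
\colim_{\tau<\sigma,\ \tau\notin N}F(\tau)\longrightarrow F(\sigma)
\]
is a $y$-equivalence for all $\sigma\in N$.
\end{lem}

\begin{proof}
Since $N$ is upward closed, a diagram on $Q$ is a triple consisting of a diagram $F_0$ on $Q\setminus N$, a diagram $F_1$ on $N$, and a map $(i_!F_0)|_N\to F_1$. Here $i_!$ is left Kan extension. When $F_1$ takes values in $\cS_y$, the last datum is equivalent to a map $L_y(i_!F_0)|_N\to F_1$. The left adjoint selects the triples in which this map is an equivalence.
\end{proof}

\begin{prp}\label{prp:reconstruct}
\begin{enumerate}
\item For every subcomplex $K$, evaluation at $\varnothing$ is an equivalence $\cD^+(K)\to\cS$. Write $X\mapsto F_X$ for its inverse. For $F\in\cD(K)$ we have $\Map(F_X|_K,F)\simeq\Map(X,\lim F)$.
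\item Let $P$ be finite and $F\in\cD(\Ch P)$. Then $\lim F$ lies in $\cS_P$, and $\lim F\to F(x)$ is an $x$-equivalence for every $x\in P$.
\item For $P$ finite, $L_PX=\lim_{\Ch P}F_X$ is the localization of $X$ onto $\cS_P$, and $X\mapsto F_X|_{\Ch P}$ is an equivalence $\cS_P\to\cD(\Ch P)$.
\item The functor $X\mapsto F_X$ is a $\Pi$-equivariant equivalence $\cS\to\cD(\Ch\cL)$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) First let $K$ be finite, and choose a maximal vertex $y$. Apply Lemma \ref{lem:cosieve} to $Q=K^+$ and the set $N$ of chains containing $y$. The colimit at $\sigma\in N$ is $F(\sigma\setminus\{y\})$, so the condition in the lemma is (b). By induction on the number of vertices, evaluation at $\varnothing$, defined on the diagrams satisfying (a), has a fully faithful left adjoint with image $\cD^+(K)$. Applying this adjunction to the limit cone of $F$ gives the formula for mapping spaces. A general $K$ is the directed union of its finite subcomplexes.

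(2) Every $\cS_x$ with $x\in P$ lies in $\cS_P$, which is closed under limits. This proves the first claim. The exact functor $L_x$ commutes with the finite limit of $F$. By Lemma \ref{lem:strata}(3), the diagram $L_xF$ vanishes outside the sieve $\Ch(P_{\leq x})$. On that sieve it inverts the inclusions $\sigma\subset\sigma\cup\{x\}$, by (b). It is therefore right Kan extended from the chains containing $x$. These have the initial object $\{x\}$, so $L_x\lim F\simeq F(x)$.

(3) By (2), the map $X\to\lim_{\Ch P}F_X$ is a $P$-equivalence to an object of $\cS_P$. Also by (2), a diagram in $\cD^+(\Ch P)$ is a limit cone exactly when its value at $\varnothing$ lies in $\cS_P$, and every object of $\cD(\Ch P)$ extends to such a cone. Now apply (1).

(4) Both restriction functors in $\cS\leftarrow\cD^+(\Ch\cL)\to\cD(\Ch\cL)$ are $\Pi$-equivariant, and the first is an equivalence by (1). By (3), the resulting functor $\cS\to\cD(\Ch\cL)$ is identified with $\cS\to\lim_I\cS_I$. This is an equivalence by Lemma \ref{lem:strata}.
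\end{proof}

\subsection{Borel cyclotomic spectra}

A subquotient of an elementary abelian group is elementary abelian or trivial. So $\cB$ and the $\cB_r$ are $\Pi$-stable subcomplexes, with $\cB_0$ the set of vertices and $\cB_n=\cB$.

\begin{dfn}\label{dfn:borel}
The $\infty$-category of \emph{Borel cyclotomic spectra} is $\CycSp_\Pi=\cD(\cB)^{h\Pi}$. The \emph{forgetful functor} $\CycSp^{\gen}_\Pi\to\CycSp_\Pi$ is induced by $X\mapsto F_X|_{\cB}$.
\end{dfn}

\section{Comparison of the theories}

For $x<y$, write $(x,y)$ for the open interval. For $X\in\cS_x$, Proposition \ref{prp:reconstruct}(3) lets us rewrite the definition in the introduction as
\[
\kappa_{x,y}X=L_y\fib\bigl(X\to L_{(x,y)}X\bigr).
\]

\subsection{The higher Tate orbit lemma}

Fix $x<y$ and put $G=G_x$, $T=T_x$ and $A=y/x$. Consider the families of finite subgroups
\[
\cF=\{H: H\cap T=1\},\qquad \cP=\{H: H\cap T\subsetneq A\}.
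\]
We regard $X\in\cS_x$ as an $\cF$-complete $G$-spectrum and put $Y=E\cF_+\wedge X$.

\begin{lem}\label{lem:cofixed}
For every finite subgroup $K\subset G$ of level $y$, we have
\[
\Phi^K\kappa_{x,y}X\simeq\Sigma\,\Phi^KF(\widetilde E\cP,Y).
\]
\end{lem}

\begin{proof}
We compute in $\cS_{[x,y]}\subset\Sp^G$. The subgroups whose level lies in $(x,y)$ are those in $\cP\setminus\cF$. Put $Z=F(E\cP_+,\widetilde E\cF\wedge X)$. The map $X\to Z$ is an equivalence on $\Phi^H$ for all $H\in\cP\setminus\cF$.

Suppose that $\Phi^HW\simeq0$ for all $H\in\cP\setminus\cF$. Then $\widetilde E\cF\wedge E\cP_+\wedge W\simeq0$, and so
\[
\map(W,Z)\simeq\map(\widetilde E\cF\wedge E\cP_+\wedge W,\ \widetilde E\cF\wedge X)\simeq0.
\]
Hence $Z\simeq L_{(x,y)}X$.

Since $\cF\subset\cP$, the spectrum $X$ is $\cP$-complete. The fiber of $X\to Z$ is therefore $F(E\cP_+,Y)$. Now apply $\Phi^K$ to the cofiber sequence $F(\widetilde E\cP,Y)\to Y\to F(E\cP_+,Y)$, and use that $\Phi^KY\simeq0$.
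\end{proof}

\begin{thm}\label{thm:orbit}
Suppose that $x<y$ is not elementary and that the underlying spectrum of $X\in\cS_x$ is bounded below. Then $\kappa_{x,y}X\simeq0$.
\end{thm}

\begin{proof}
Let $K\subset G$ have level $y$. Either $K=A$, or $K=A\rtimes\langle s\rangle$ for an involution $s$ that acts by inversion. A subgroup of $K$ lies in $\cP$ if and only if it does not contain $A$. Call a $K$-spectrum $Z$ \emph{negligible} if $F(\widetilde E\cP,Z)\simeq0$. Negligible spectra are closed under shifts, extensions and limits. By Lemma \ref{lem:cofixed}, it is enough to show that $Y$ is negligible as a $K$-spectrum. We treat the two outer terms of the cofiber sequence
\[
EK_+\wedge X\longrightarrow Y\longrightarrow\widetilde EK\wedge Y.
\]

\emph{Step 1: a representation with vanishing Euler class.}
The exponent of $A$ is neither $1$ nor a prime. So $A$ has a character of order $ab$ with $a,b>1$. Extend it to a homomorphism $\lambda\colon K\to\mathrm{O}(2)$ by sending $s$, if present, to a fixed reflection. Let $\rho_j$ be the endomorphism of $\mathrm{O}(2)$ that fixes this reflection and is the $j$th power map on $S^1$. Put $\lambda_j=\rho_j\circ\lambda$.

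Let $\ZZ^w$ be the orientation module of $\mathrm{O}(2)$, and let $e\in H^2(B\mathrm{O}(2);\ZZ^w)$ be the Euler class. Since $H^2(C_2;\ZZ^w)=0$, the Serre spectral sequence shows that $H^2(B\mathrm{O}(2);\ZZ^w)$ injects into $H^2(BS^1;\ZZ)$. Hence $\rho_j^*e=je$, and so $e(\lambda_j)=j\,e(\lambda)$.

The representation $\lambda_{ab}$ is trivial on $A$, so it has a nonzero fixed vector. Thus $ab\,e(\lambda)=0$. The representation $W=\lambda_a\oplus\lambda_b$ is orientable, and
\[
e(W)=ab\,e(\lambda)^2=0\in H^4(K;\ZZ).
\]
On the other hand $W^A=0$, because the $a$th and $b$th powers of our character are nontrivial.

\emph{Step 2: the free part.}
Let $a_W\colon S^0\to S^W$ be the inclusion. It is an equivalence on $H$-fixed points whenever $H\supset A$, so $\widetilde E\cP\wedge a_W$ is an equivalence. For every $K$-spectrum $Z$, the map
\begin{equation}\label{eq:euler}
F(\widetilde E\cP,Z)\longrightarrow F(\widetilde E\cP,Z\wedge S^W)\simeq F(\widetilde E\cP\wedge S^{-W},Z)
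\end{equation}
induced by $a_W$ is therefore an equivalence.

In Borel $K$-equivariant $H\ZZ$-modules we have $H\ZZ\wedge S^W\simeq\Sigma^4H\ZZ$, and $H\ZZ\wedge a_W$ is the Euler class of $W$. By Step 1 it is null. Hence $HM\wedge a_W$ is null as a Borel map for every $\ZZ[K]$-module $M$. For $Z=EK_+\wedge HM$, the map \eqref{eq:euler} is then both null and an equivalence. So $EK_+\wedge HM$ is negligible.

The underlying Borel spectrum of $X$ is bounded below, so each $EK_+\wedge\tau_{\leq m}X$ is a finite extension of shifts of such spectra. The $H$-fixed points of $EK_+\wedge\tau_{>m}X$ are the homotopy orbits $(\tau_{>m}X)_{hH}$, which are $m$-connected. Thus $EK_+\wedge X\simeq\lim_mEK_+\wedge\tau_{\leq m}X$ is negligible.

\emph{Step 3: the reflections.}
If $K=A$, then $\widetilde EK\wedge Y\simeq0$. Otherwise, the nontrivial subgroups of $K$ in $\cF$ are the groups $H=\langle cs\rangle$ with $c\in A$. The normalizer of such a group is $N_H=H\times A[2]$. Consider the map of $K$-spaces
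\[
\coprod_{(H)}K\times_{N_H}E(N_H/H)\longrightarrow E\cF,
\]
where $(H)$ runs over their conjugacy classes. It is an equivalence on the fixed points of every nontrivial subgroup, so it becomes an equivalence after smashing with $\widetilde EK$. Hence $\widetilde EK\wedge Y$ is a finite sum of spectra induced from the subgroups $N_H$.

Since $A$ is not elementary abelian, we have $A[2]\neq A$, and so $N_H\in\cP$. Induction agrees with coinduction, and $\widetilde E\cP$ is $N_H$-equivariantly contractible. These induced spectra are therefore negligible.
\end{proof}

Step 3 uses no connectivity. This is why no hypothesis on $C_2$-fixed points is needed.

\begin{prp}\label{prp:nonzero}
Suppose that $A\cong(\ZZ/p)^r$ with $r\geq1$, and that the underlying Borel $T$-spectrum of $X\in\cS_x$ is $H\FF_p$ with trivial action. Then the underlying spectrum of $\kappa_{x,y}X$ is nonzero.
\end{prp}

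\begin{proof}
Take $K=A$ in Lemma \ref{lem:cofixed}. Let $U$ be the sum of the nontrivial complex characters of $A$, so that $\widetilde E\cP=\colim_mS^{mU}$. The $A$-spectrum $F(\widetilde E\cP,Y)$ restricts to zero on proper subgroups, so its geometric and categorical $A$-fixed points agree. The underlying spectrum of $\kappa_{x,y}X$ is thus
\[
\Sigma\lim_m\,(S^{-mU}\wedge H\FF_p)_{hA}.
\]
By the Thom isomorphism, its homotopy is a shift of the $\FF_p$-dual of $H^*(A;\FF_p)[e(U)^{-1}]$. The class $e(U)$ is a product of nonzero linear forms in the polynomial subalgebra generated by the Chern classes of characters. So this localization is nonzero.
\end{proof}

\subsection{The comparison at finite level}

For $x<y$, let $N_{x,y}$ be the set of chains with least element $x$ and largest element $y$. Its members are $xy=\{x,y\}$ and the chains $xcy=\{x\}\cup c\cup\{y\}$ with $c\in\Ch(x,y)$.

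\begin{prp}\label{prp:extend}
Let $K\subset K'$ be subcomplexes with $K'\setminus K=N_{x,y}$. Restriction $\cD(K')\to\cD(K)$ induces an equivalence between the full subcategories of diagrams $F$ with $\kappa_{x,y}F(x)\simeq0$.
\end{prp}

\begin{proof}
We first extend over the chains $xcy$, and then over the edge $xy$. Put $K_1=K'\setminus\{xy\}$. Let $\cD_1$ be the $\infty$-category of diagrams on $K_1$ that satisfy the conditions of Definition \ref{dfn:D} at every element of $K_1$.

The set $K_1\setminus K$ is upward closed in $K_1$. The faces of $xcy$ that lie in $K$ are those that omit $x$ or omit $y$. So for $F\in\cD(K)$, the colimit in Lemma \ref{lem:cosieve} is the pushout
\[
F(xc)\sqcup_{F(c)}F(cy).
\]
Since $F(c)\to F(cy)$ is a $y$-equivalence, so is the map from $F(xc)$ to this pushout. The condition in Lemma \ref{lem:cosieve} is therefore condition (b) at $xcy$. Hence restriction $\cD_1\to\cD(K)$ is an equivalence.

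Now let $F\in\cD_1$ and $X=F(x)$. The diagram $c\mapsto F(xc)$ lies in $\cD(\Ch(x,y))$, and $X\to F(\{x,z\})$ is a $z$-equivalence for each $z\in(x,y)$. By Proposition \ref{prp:reconstruct}(2), the map $X\to\lim_cF(xc)$ is the localization $X\to L_{(x,y)}X$. By conditions (a) and (b) at the chains $xcy$, the object $Z=\lim_cF(xcy)$ is then $L_yL_{(x,y)}X$. Thus
\begin{equation}\label{eq:kappa}
\kappa_{x,y}X\simeq\fib\Bigl(L_yX\longrightarrow Z=\lim_{c\in\Ch(x,y)}F(xcy)\Bigr).
\end{equation}

Suppose that this fiber vanishes. Then $Z\in\cS_y$, and $X\to Z$ is a $y$-equivalence. So an extension of $F$ to $K'$ satisfies (a) and (b) at $xy$ if and only if $F(xy)\to Z$ is an equivalence. The elements of $K'$ strictly above $xy$ are exactly the chains $xcy$, so this says that the extension is the right Kan extension of $F$. Right Kan extensions exist and are unique \cite[Prop.~4.3.2.15]{HTT}, which proves the claim.
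\end{proof}

\subsection{Proof of the main theorem}

The superscript $\mathrm{ubb}$ denotes the full subcategory of underlying bounded below objects.

\begin{thm}\label{thm:main}
The functor $X\mapsto F_X|_\cB$ is a $\Pi$-equivariant equivalence $\cS^{\mathrm{ubb}}\to\cD(\cB)^{\mathrm{ubb}}$. Consequently, $\CycSp_\Pi^{\gen}\to\CycSp_\Pi$ is an equivalence on underlying bounded below objects.
\end{thm}

\begin{proof}
Let $I\subset\cL$ be an interval. List the non-elementary pairs $x<y$ in $I$ in order of increasing index $[y:x]$, and adjoin the sets $N_{x,y}$ to $\cB\cap\Ch(I)$ in this order. A face of a chain in $N_{x,y}$ is a vertex, or lies in $N_{x,y}$, or has endpoints of smaller index. So every stage is a subcomplex, and the last stage is $\Ch(I)$.

Being underlying bounded below is a condition on the vertices only. By Theorem \ref{thm:orbit} and Proposition \ref{prp:extend}, restriction
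\[
\cD(\Ch I)^{\mathrm{ubb}}\longrightarrow\cD(\cB\cap\Ch I)^{\mathrm{ubb}}
\]
is a composite of equivalences.

The posets $\Ch(\cL)$ and $\cB$ are the directed unions of $\Ch(I)$ and $\cB\cap\Ch(I)$. Passing to the limit over $I$ shows that restriction $\cD(\Ch\cL)^{\mathrm{ubb}}\to\cD(\cB)^{\mathrm{ubb}}$ is an equivalence. This functor is $\Pi$-equivariant. Compose it with the equivalence of Proposition \ref{prp:reconstruct}(4), and take homotopy fixed points for $\Pi$.
\end{proof}

\section{Higher topological cyclic homology}

\subsection{The building resolution}

For $X\in\cS$ and a subcomplex $K$, put $X(K)=\lim_KF_X\in\cS$.

\begin{lem}\label{lem:layer}
Let $K\subset K'$ be subcomplexes. Suppose that $K'\setminus K$ is the union of the sets $N_{x,y}$ over some set $E$ of pairs, and that each of these sets is upward closed in $K'$. Then
\[
\fib\bigl(X(K')\to X(K)\bigr)\simeq\prod_{(x<y)\in E}\Sigma^{-1}\kappa_{x,y}X_x.
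\]
This equivalence is natural in $X$ and equivariant for any subgroup of $\Pi$ that preserves $K$ and $K'$.
\end{lem}

\begin{proof}
For $N\subset K'$ upward closed, let $F_N$ be the extension by zero of $F_X|_N$ to $K'$. The fiber in question is $\lim F_{K'\setminus K}$. The sets $N_{x,y}$ are disjoint and upward closed, so $F_{K'\setminus K}$ is the product of the diagrams $F_{N_{x,y}}$.

Fix a pair in $E$. The diagram $F_{N_{x,y}}$ vanishes outside the sieve $\Ch[x,y]$. The complement of $N_{x,y}$ in this sieve is $\Ch[x,y)\cup\Ch(x,y]$, and these two sieves meet in $\Ch(x,y)$. By Proposition \ref{prp:reconstruct}(3), the limit of $F_{N_{x,y}}$ is the total fiber $Q$ of the square
\[
\begin{CD}
L_{[x,y]}X @>>> L_{(x,y]}X\\
@VVV @VVV\\
L_{[x,y)}X @>>> L_{(x,y)}X.
\end{CD}
\]

For $x<z<y$, all four maps are $z$-equivalences. The left map is an $x$-equivalence, and $L_x$ kills the right column by Lemma \ref{lem:strata}(3). So $L_zQ\simeq0$ for all $z\in[x,y)$. It follows that $Q\to L_yQ$ is an $[x,y]$-equivalence between objects of $\cS_{[x,y]}$, hence an equivalence. The top map is a $y$-equivalence, so
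\[
Q\simeq\Sigma^{-1}L_yf(X),\qquad\text{where } f(X)=\fib\bigl(L_{[x,y)}X\to L_{(x,y)}X\bigr).
\]

If $L_xX\simeq0$, the map defining $f(X)$ is an $[x,y)$-equivalence between objects of $\cS_{[x,y)}$, and so $f(X)\simeq 0$. Since $f$ is exact, $X\to X_x$ therefore induces an equivalence $f(X)\simeq f(X_x)$ for every $X$. Finally $L_{[x,y)}X_x\simeq X_x$, so $L_yf(X_x)\simeq\kappa_{x,y}X_x$. All maps used are canonical, which gives naturality and equivariance.
\end{proof}

\begin{thm}\label{thm:tower}
If $X\in\cS$ is underlying bounded below, then $X\to X(\cB)$ is an equivalence. For an underlying bounded below $X\in\CycSp_\Pi^{\gen}$, the $\Gamma$-spectra $\TC^{[r]}(X)=\TC(X(\cB_r))$ form the tower of Theorem \ref{thmx:tower}.
\end{thm}

\begin{proof}
For an interval $I$, adjoin the non-elementary pairs as in the proof of Theorem \ref{thm:main}. By Lemma \ref{lem:layer} and Theorem \ref{thm:orbit}, the map $L_IX\simeq X(\Ch I)\to X(\cB\cap\Ch I)$ is an equivalence. Since $X\simeq\lim_IL_IX$, the first claim follows on taking the limit over $I$.

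We have $X(\cB_0)=\prod_xX_x$. The set $\cB_r\setminus\cB_{r-1}$ is the union of the sets $N_{x,y}$ over the elementary pairs of rank $r$. Each of these is upward closed in $\cB_r$, since a strictly larger elementary interval has larger rank. Lemma \ref{lem:layer} therefore gives a $\Pi$-equivariant equivalence
\begin{equation}\label{eq:layer}
\fib\bigl(X(\cB_r)\to X(\cB_{r-1})\bigr)\simeq\prod_{\substack{x<y\text{ elementary}\\ \text{of rank }r}}\Sigma^{-1}\kappa_{x,y}X_x.
\end{equation}

Let $\Psi\colon\cS\to\Sp^\Gamma$ be right adjoint to inflation. Then $\TC(X)\simeq(\Psi X)^{h\Pi}$. The functor $\Psi$ preserves limits, and by composition of adjoints it restricts on $\cS_y$ to $(-)^{h_\Gamma T_y}$. The homotopy fixed points of a product indexed by a $\Pi$-set are the product, over orbits, of the homotopy fixed points of the stabilizers. Applying this to $X(\cB_0)$ and to \eqref{eq:layer} gives the stated formulas.
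\end{proof}

\subsection{Every rank is needed}

\begin{prp}\label{prp:minimal}
For $1\leq r\leq n$, the restriction functor $\cD(\cB_r)^{h\Pi}\to\cD(\cB_{r-1})^{h\Pi}$ is not fully faithful on underlying bounded below objects.
\end{prp}

\begin{proof}
Choose an elementary pair $x<y$ of rank $r$, with prime $p$. Let $X=\triv(H\underline{\FF}_p)$, where $\underline{\FF}_p$ is the constant Mackey functor for $\Gamma$.

Let $W_0\in\cS_y$ be the completion of $\Sigma^\infty_+G_y$. It corepresents the underlying spectrum functor on $\cS_y$. On restriction to a finite subgroup, $\Sigma^\infty_+G_y$ is a finite free complex in the integral setting, and is induced from the trivial group in the $p$-typical setting. In both cases this restriction is already complete, and its geometric fixed points vanish at nontrivial subgroups. Together with Lemma \ref{lem:strata}(3), this gives $L_zW_0\simeq0$ for $z\neq y$. So the induced object
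\[
W=\bigoplus_{g\in\Pi}gW_0\in\cS^{h\Pi}
\]
has a connective underlying spectrum at every vertex.

By Proposition \ref{prp:reconstruct}(1), the mapping spectrum from $F_W$ to $F_X$ in $\cD(\cB_r)^{h\Pi}$ is $\map_{\cS^{h\Pi}}(W,X(\cB_r))\simeq\map_\cS(W_0,X(\cB_r))$. The same holds for $r-1$. By \eqref{eq:layer}, the fiber of the restriction map between these two spectra has the underlying spectrum of $\Sigma^{-1}\kappa_{x,y}X_x$ as a factor. This factor is nonzero by Proposition \ref{prp:nonzero}. Since underlying bounded below objects are closed under shifts, restriction is not fully faithful on them.
\end{proof}

\subsection{The sphere spectrum}

Let $\Gamma=1$, and let $x<y$ be elementary of rank $r$ with prime $p$. The open interval $(x,y)$ is the poset of nonzero proper subspaces of $y/x$. Its realization $|(x,y)|$ is the Tits building. Put
\[
\St_{x,y}=\Sigma\operatorname{cofib}\bigl(|(x,y)|_+\to S^0\bigr).
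\]
By the Solomon--Tits theorem, this is a wedge of $p^{r(r-1)/2}$ spheres of dimension $r$, and its homology is the Steinberg representation of $\GL(y/x)$.

\begin{prp}\label{prp:sphere}
For the cyclotomic sphere $\sph=\triv(\sph)$, there is a $\Pi_{x,y}$-equivariant equivalence
\[
\Sigma^{-1}\kappa_{x,y}\sph_x\simeq F(\St_{x,y},\sph_p^\wedge)
\]
in $\cS_y$, where $T_y$ acts trivially on the right. Hence the layers of $\TC(\sph)$ are as stated in Theorem \ref{thmx:sharp}(2).
\end{prp}

\begin{proof}
We use the Segal conjecture in the following form \cite{AGM85,Car84}: for a nontrivial finite $p$-group $B$, the unit map $\sph\to\sph^{\tau B}$ is a $p$-completion.

Write $F=F_\sph$. Each $F(z)$ is the sphere with trivial action. We claim that $F(\max\sigma)\to F(\sigma)$ is a $p$-completion for every chain $\sigma\subset[x,y]$ with at least two elements. For two elements, this is the Segal conjecture.

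For a longer chain, let $w<z$ be its two largest elements and put $\sigma'=\sigma\setminus\{z\}$. By induction, $p$ acts invertibly on the fiber of $F(w)\to F(\sigma')$. Proper Tate constructions for nontrivial $p$-groups vanish on such spectra. Applying $L_z$ therefore gives an equivalence $F(\{w,z\})\to F(\sigma)$, and the claim follows.

So the restriction of $F$ to $N_{x,y}$ is the $p$-completion of the constant diagram with value $F(y)=\sph$. By \eqref{eq:kappa},
\[
\kappa_{x,y}\sph_x\simeq\fib\bigl(\sph_p^\wedge\to F(|(x,y)|_+,\sph_p^\wedge)\bigr)\simeq\Sigma F(\St_{x,y},\sph_p^\wedge).
\]
The formula for the layers now follows from Theorem \ref{thm:tower}.
\end{proof}

\end{document}
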